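\documentclass[twocolumn,amsmath,amssymb,showpacs,showkeys]{revtex4}
\newcommand{\beq}{\begin{equation}} \newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{The accuracy limit of one-bit quantum filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how accurately a continuously measured quantum system can be tracked when each sample of its record is reduced to one bit. Let $\Delta t$ be the sampling interval and $K$ the number of memory states in the digitizer. For every finite-dimensional system that is purified by efficient diffusive measurement, the smallest long-time infidelity is of exact order $\Delta t+K^{-2}$, unless the system is certain to collapse to a stationary pure state, in which case it is zero. A sigma-delta digitizer attains this order. With one channel and a large register it is asymptotically within a factor $1.64$ of the best one-bit scheme. In contrast, for the qubit studied by Ralph and Oxtoby, every memoryless one-bit digitizer leaves an infidelity above $3.5\%$ as $\Delta t\rightarrow0$.
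\end{abstract}

\pacs{03.65.Wj, 03.65.Yz}

\keywords{quantum filtering, continuous measurement, analog-to-digital conversion}

\maketitle

%----------------------------------------------------------------%
%   INTRODUCTION
%----------------------------------------------------------------%

Classical signals are routinely tracked from very coarse samples. If only the sign of each sample of a weak signal in Gaussian noise is kept, a fraction $2/\pi$ of the information survives~\cite{VanVleck,SOI}. A digitizer with memory can do better. Delta and sigma-delta modulators carry the error made on one sample forward to the next~\cite{Inose}, and their response to random walks is well understood~\cite{Fine,Masry}. Limits on the causal coding of a Wiener process are also known~\cite{Guo}, as are one-bit schemes that identify linear systems with no asymptotic loss~\cite{Liu}. In quantum filtering~\cite{WM,BG} the noise in the record also drives the state, through the measurement back action. A quantum filter therefore has to recover this noise, and whatever the digitizer discards becomes an error in the estimated state.

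Ralph and Oxtoby~\cite{RO} showed by simulation that one and two qubits can be tracked from the signs of the samples. For a freely rotating qubit the fidelity leveled off below one, and they used feedback to remove the deficit. Rouchon and Ralph~\cite{RR} later simulated records with two to six bits per sample. More recent work has found the exact state conditioned on time-binned data~\cite{Guilmin} and its distance, over one bin, from the fully conditioned state~\cite{Wonglakhon}, but there each sample is a real number. Karasik and Wiseman~\cite{KW} counted the memory states needed for exact tracking when the measurement itself can be chosen to produce jumps. To our knowledge, the best fidelity obtainable from a one-bit record of a given diffusive measurement has not been found, nor has it been shown that this fidelity can approach one.

In this paper we find the optimal infidelity, up to constant factors, as a function of both the sampling interval and the memory of the digitizer. The upper bound holds for arbitrarily long times. It needs no feedback and no knowledge of the initial state, and it allows any finite dimension and any number of channels, commuting or not. The lower bound covers every filter and every adaptive choice of thresholds. We state the results, prove them, and then apply them to the one- and two-qubit systems of Ref.~\cite{RO}.

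%----------------------------------------------------------------%
%   ONE-BIT RECORDS AND FILTERS
%----------------------------------------------------------------%

Consider a $D$-level system with Hamiltonian $H$ ($\hbar=1$), measured efficiently through operators $c_1,\dots,c_m$ that need not be Hermitian. Put $G=-iH-\frac12\sum_jc_j^\dagger c_j$ and $\gamma=\sum_j\|c_j\|^2>0$. The records $y_j(t)$ define a propagator by
\beq\label{lin}
dM_t=GM_t\,dt+\sum_jc_jM_t\,dy_j,\qquad M_0=1 .
\eeq
We use the standard linear form of the theory~\cite{BG}. Under a reference law, with expectation $\E_0$, the $y_j$ are independent Wiener processes. Then $\E_0M_t^\dagger M_t=1$, and the suprema of $\|M_t\|$ and $\|M_t^{-1}\|$ on bounded intervals have moments of all orders. For a pure initial state $\psi_0$, the physical law, with expectation $\E$, has density $\|M_t\psi_0\|^2$. The true state is the unit vector $\psi(t)\propto M_t\psi_0$, and physically $dy_j-\langle c_j+c_j^\dagger\rangle dt$ are independent Wiener increments.

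Write $h=\Delta t$ and $\psi_n=\psi(nh)$. The scaled samples are $x_{j,n}=[y_j(nh)-y_j(nh-h)]/\sqrt h$. A {\em $K$-state digitizer} has, on each channel, a register with at most $K$ values. At each step it uses the register and that channel's increments during the step to produce one bit $b_{j,n}=\pm1$ and a new register value. Its rule may depend on $n$ and on all earlier bits. We call $K=1$ memoryless, and $K=\infty$ means unrestricted memory. A {\em filter} is any map from the bits received up to step $n$ to a density matrix $\rho_n^{\rm est}$. Its infidelity is
$$
I_n=1-\E\langle\psi_n|\rho^{\rm est}_n|\psi_n\rangle,\qquad
\bar I=\liminf_{N\to\infty}\frac1N\sum_{n<N}I_n .
$$
The size of the back action is given by the variance $V(\psi)=\sum_j(\langle c_j^\dagger c_j\rangle-|\langle c_j\rangle|^2)$, and $\bar V$ denotes the same time average of $\E V(\psi_n)$.

We call the system {\em purifying} if the analog record takes the mean purity of the completely mixed state to one. If $s_1\ge s_2\ge\dots$ are the singular values of $M_t$, this means
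\beq\label{pur}
\E_0s_2^2\to0\qquad(t\to\infty).
\eeq
Without this property even the analog record cannot reveal an unknown state. By the structure theory of the master equation~\cite{BN}, there are mutually orthogonal minimal invariant subspaces of $\{G,c_j\}$, with projectors $\Pi_\alpha$, such that $\E\sum_\alpha\|\Pi_\alpha\psi(t)\|^2\to1$. We call them {\em sectors}. As shown below, each trajectory of a purifying system ends in one sector. A one-dimensional sector is a stationary pure state. Let $p$ be the probability of ending in a sector of dimension at least two.

Our digitizer is a first-order sigma-delta loop with a rounded register $a_n$. On each channel, starting from $a_0=0$,
\beq\label{sd}
u_n=a_{n-1}+x_n,\quad b_n=\sgn\,u_n,\quad a_n=R(u_n-b_n).
\eeq
Here $R$ rounds towards zero onto the grid $\{i/(J-|i|):|i|<J\}$, with $J=\lceil K/2\rceil$. The grid has at most $K$ points and is uniform in $v/(1+|v|)$, so that
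\beq\label{round}
|R(v)|\le|v|,\qquad |R(v)-v|\le2(1+|v|)^2/K .
\eeq
For $K=\infty$ we take $R(v)=v$. For $K=1$, Eq.~(\ref{sd}) gives the sign record of Ref.~\cite{RO}. The filter keeps one unit vector $\phi_n$ in each sector, started arbitrarily, and applies the lowest-order Kraus update~\cite{WM,RR},
\beq\label{filter}
\phi_n\propto L_n\phi_{n-1},\qquad L_n=1+hG+\sqrt h\,c\cdot b_n ,
\eeq
where $c\cdot b_n=\sum_jc_jb_{j,n}$. If there are several sectors, it chooses among them by a vote described below.

We prove three statements. Throughout, $h$ is below a threshold fixed by the system, and $C$ denotes constants that do not depend on $h$, $K$ or $\psi_0$.

(A) {\em For a purifying system, any $K$ and any $\psi_0$, the digitizer (\ref{sd}) and filter (\ref{filter}) give}
\beq\label{upper}
\limsup_{n\to\infty}I_n\le C\,(h+K^{-2}).
\eeq

(B) {\em For any system, any $K$-state digitizer and any filter,}
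\begin{align}
\bar I&\ge(1-2/\pi)\,\bar Vh-Ch^{3/2},\label{low1}\\
\bar I&\ge\frac{\delta_K\bar V}{5\gamma}-C\sqrt{\delta_Kh}.\label{low2}
\end{align}
{\em This remains true if $\psi_0$ is known, and if unitary controls that depend on the bits are applied between steps.} Here $\delta_K$ is the least mean square error of a $2K$-level quantizer for a standard normal variable. It satisfies $\delta_1=1-2/\pi$~\cite{Max} and, by the Gaussian rate-distortion bound, $\delta_K\ge1/(4K^2)$~\cite{CT}.

(C) {\em In the setting of (A) with one channel, as $h\to0$ and $K^2h\to\infty$,}
\beq\label{sharp}
\limsup_{n\to\infty}\big|I_n/h-q\,\E V(\psi_n)\big|\to0,
\eeq
{\em where $q<0.595$ is a universal constant.}

We also show that a purifying system without feedback has
\beq\label{Vp}
\bar V\ge v_0p-Ch,
\eeq
with $v_0>0$ fixed by the system. Suppose that $p>0$ and that $h$ is small. Then Eq.~(\ref{low1}) bounds $\bar I$ below by a multiple of $h$, and Eq.~(\ref{low2}) bounds it below by a multiple of $\delta_K$, less $O(h)$. Together with (A), this gives our main result: the infimum over all $K$-state digitizers and all filters obeys
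\beq\label{main}
C_1(h+K^{-2})\le\inf\bar I\le C_2(h+K^{-2})
\eeq
for every $K$. The constant $C_1>0$ and the threshold on $h$ depend only on the system and on $p$. If $p=0$, we show that the plain sign record already allows $I_n\to0$. Finally, when $p>0$, Eqs.~(\ref{low1}) and (\ref{sharp}) place our scheme asymptotically within a factor $q/(1-2/\pi)<1.64$ of every one-bit scheme for one channel.

%----------------------------------------------------------------%
%   LOWER BOUNDS
%----------------------------------------------------------------%

We begin with (B), by bounding the growth of the impurity $f(\rho)=1-\Tr\rho^2$ in one step. Let the step start in a state $\rho$, and let each channel's record be reduced separately to a symbol with at most $2K$ values. A tilde denotes the reference expectation conditioned on these symbols. Put $M=M_h$, $M^\circ=M-\tilde M$ and $\xi_j=x_j-\tilde x_j$. The $\xi_j$ are independent and centered, with $\E_0\xi_j^2\ge\delta_K$. The state given the symbols is
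$$
\rho'=\big(\tilde M\rho\tilde M^\dagger+\widetilde{M^\circ\rho M^{\circ\dagger}}\big)/w ,
$$
where $w$, the trace of the numerator, is the density of the physical law of the symbols. In all moments, $M=1+\sqrt h\,c\cdot x+O(h)$. Hence $\tilde M-1$ and $w-1$ are $O(\sqrt h)$, and $M^\circ=\sqrt h\,c\cdot\xi+O(h)$.

Let $P_-$ project onto the antisymmetric subspace of two copies, so that $f(\rho)=2\Tr[P_-(\rho\otimes\rho)]$, and put $\Theta=\sqrt\rho\otimes\sqrt\rho$. Dropping the nonnegative term in which both copies contain $M^\circ$ gives
$$
\E f(\rho')\ge2\,\E_0\frac{|X_1|^2}{w}+4\,\E_0\frac{|X_2|^2}{w},
$$
where $X_1=P_-(\tilde M\otimes\tilde M)\Theta$, $X_2=P_-(\tilde M\otimes M^\circ)\Theta$, and $|\cdot|$ is the Hilbert--Schmidt norm. We bound each term using $|X|^2/w\ge2\,{\rm Re}\langle X',X\rangle-w|X'|^2$, which holds for any $X'$.

For $X_1$, take $X'=P_-\Theta$, so that $|X'|^2=f(\rho)/2$ and $X_1=(\tilde M\otimes\tilde M)X'$. We have
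$$
\E_0\tilde M\otimes\tilde M=e^{hG}\otimes e^{hG}+h\sum_j\E_0\tilde x_j^2\;c_j\otimes c_j+O(h^{3/2}),
$$
and the Hermitian part of this is at least $1-2\gamma h-Ch^{3/2}$. Also $\E_0w=1$.

For $X_2$, take $X'=\sqrt h\sum_j\theta_j\xi_jP_-(1\otimes c_j)\Theta$, with $\theta_j=(\delta_K/\E_0\xi_j^2)^{1/2}\le1$. Then $\E_0|X'|^2=h\delta_KU(\rho)/2$, where
$$
U(\rho)=\sum_j\big[\Tr(c_j\rho c_j^\dagger)-\Tr(\rho c_j\rho c_j^\dagger)\big].
$$
Since $\theta_j\ge\theta_j^2$, the mean of ${\rm Re}\langle X',X_2\rangle$ is at least $\E_0|X'|^2-Ch^{3/2}\sqrt{\delta_K}$. The operator $X'$ is $O(\sqrt{h\delta_K})$ in $L^2$ and $O(\sqrt h)$ in $L^4$, so H\"older's inequality gives $\E_0(w-1)|X'|^2\le Ch^{3/2}\sqrt{\delta_K}$. Adding the two contributions,
\begin{align}
\E f(\rho')\ge{}&(1-4\gamma h-Ch^{3/2})f(\rho)\nonumber\\
&+2h\delta_KU(\rho)-Ch^{3/2}\sqrt{\delta_K}.\label{step}
\end{align}
Any estimate based on the symbols has conditional infidelity at least $1-\lambda_{\max}(\rho')\ge f(\rho')/2$.

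To obtain Eq.~(\ref{low1}), give the filter the whole analog record up to the start of the current step, which can only help it. Then $\rho$ is pure, $U=V$, and the new symbols are single bits. Equation~(\ref{step}) with $K=1$ gives $I_{n+1}\ge\delta_1h\,\E V(\psi_n)-Ch^{3/2}$.

To obtain Eq.~(\ref{low2}), give the filter every register value instead. The symbols are now the pairs (bit, register), and the rule for each depends on the past only through earlier symbols. Equation~(\ref{step}) therefore applies to the state $\rho_n$ conditioned on all symbols so far. The matrix $Q=|\psi_n\rangle\langle\psi_n|-\rho_n$ has conditional mean zero. With $f_n=\E f(\rho_n)=\E|Q|^2$, it follows that
$$
\E U(\rho_n)-\E V(\psi_n)=\sum_j\E\,\Tr(Qc_jQc_j^\dagger)\ge-\gamma f_n .
$$
Because $2\delta_K<3/4$, for small $h$ we find
$$
f_{n+1}\ge(1-5\gamma h)f_n+2h\delta_K\E V(\psi_n)-Ch^{3/2}\sqrt{\delta_K}.
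$$
Averaging over $n$ and using $I_n\ge f_n/2$ proves Eq.~(\ref{low2}). A unitary determined by the bits does not change the impurity, so both arguments allow feedback, with $\psi_n$ taken just after the control. This proves (B).

%----------------------------------------------------------------%
%   TRACKING OVER A FINITE TIME
%----------------------------------------------------------------%

The proof of (A) has three parts. We show that the bits reproduce $M_t$ over a fixed time, that the measurement contracts earlier errors within a sector, and that the filter finds the right sector.

First we need control of the register. Under either law, $x_{j,n}$ is a standard normal variable independent of the past, plus a term of modulus at most $2\sqrt{\gamma h}\le1/4$. Let $W_n=\sum_j\cosh a_{j,n}$. From Eq.~(\ref{round}) and $\cosh(|u|-1)\le e^{-1}\cosh u+2$, we obtain under both laws
\beq\label{drift}
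\E[W_n|{\rm past}]\le e^{-1/4}W_{n-1}+2m .
\eeq
In particular, $\E W_n$ is bounded uniformly in $n$, $h$ and $K$.

We use Harris' theorem in the following form~\cite{HM}. Suppose a function $\mathcal W\ge1$ of a Markov chain obeys $\E[\mathcal W_n|{\rm past}]\le\lambda\mathcal W_{n-1}+B$, with $\lambda<1$. Suppose also that the transition laws from $\{\mathcal W\le3B/(1-\lambda)\}$ share a component of mass $\epsilon>0$. Then there is a unique stationary law, and the $n$-step mean of any function bounded by $\mathcal W$ is within $C\mathcal W_0\varrho^n$ of its stationary mean. The constants $C$ and $\varrho<1$ depend only on $\lambda$, $B$ and $\epsilon$.

Under the reference law $a_n$ is such a chain, with $\mathcal W=W^{1/12}$ and constants independent of $K$. The first condition follows from Eq.~(\ref{drift}) and Jensen's inequality. The second holds because $a_n$ is a function of $u_n$, whose density is bounded below on the unit cube when $a_{n-1}$ is bounded. By uniqueness, the stationary registers are symmetric and independent across channels.

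Call $g_n=g(a_{n-1},x_n)$ {\em centered} if it has stationary mean zero and is bounded by a polynomial independent of $h$ and $K$. For such $g$, the sum $F(a)=\sum_{n\ge1}\E_0[g_n|a_0=a]$ is bounded by $CW^{1/12}$. With $F_n=F(a_n)$ we have the usual martingale decomposition
\beq\label{poisson}
g_n=\mu_n+F_{n-1}-F_n,\qquad\E_0[\mu_n|{\rm past}]=0 .
\eeq
Let $\|\cdot\|_k$ be the reference $L^k$ norm. For any initial register, $\|\mu_n\|_{12}$ and $\|F_n\|_{12}$ are at most $CW_0^{1/12}$.

The register holds the part of the record that has not yet been sent. We account for it by an exponential change of variables, like that used in pathwise classical filtering~\cite{Clark}:
$$
B_n=e^{\sqrt h\,c\cdot a_n},\quad S_n=B_nL_nB_{n-1}^{-1},\quad Y_n=S_n\cdots S_1 .
$$
The filter does not know $B_n$, which appears only in the proof. Put $\eta=K^{-1}+h$ if $m=1$, and $\eta=K^{-1}+\sqrt h$ otherwise. We claim that, for fixed $T$, all $nh\le T$ and any initial register,
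\beq\label{window}
\big\|\min(1,\|Y_n-M_{nh}\|)\big\|_4\le C\eta\,W_0^{1/2}.
\eeq

By Eq.~(\ref{sd}), $a_n+b_n-a_{n-1}=x_n+r_n$, where $r_n$ is the rounding error. Equation~(\ref{round}) and symmetry show that $Kr_n$ is centered ($r_n=0$ if $K=\infty$). Expanding in $\sqrt h$ and using $b_{j,n}^2=1$,
\begin{align*}
S_n={}&1+\sqrt h\,c\cdot(x_n+r_n)+hG\\
&+\frac h2\sum_jc_j^2\big[(x_{j,n}+r_{j,n})^2-1\big]\\
&+hg_n+h^{3/2}g_n'+h^2g_n'' .
\end{align*}
Each term of $g_n$ is a product of odd variables from two different channels, so $g_n$ is centered, and it is absent if $m=1$. The term $g'_n$ is an odd polynomial in $(a_n,b_n,a_{n-1})$, so it too is centered. With $z=|a_n|+|a_{n-1}|$, the remainder obeys $\|g''_n\|\le C(1+z)^4e^{C\sqrt hz}$. For small $h$, Eq.~(\ref{drift}) then gives $\|g''_n\|_{12}\le CW_0^{1/12}$, and in the same way $\|S_n-1\|_{12}\le C\sqrt h\,W_0^{1/12}$.

The exact propagator for step $n$ has the It\^o--Taylor expansion
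$$
M^{(n)}=1+\sqrt h\,c\cdot x_n+hG+\frac h2\sum_jc_j^2(x_{j,n}^2-1)+\Lambda_n .
$$
The remainder $\Lambda_n$ is independent of the past and has mean $O(h^2)$. In all moments it is $O(h^{3/2})$ if $m=1$, and $O(h)$ otherwise. Thus
\begin{align}
S_n-M^{(n)}={}&\sqrt h\,c\cdot r_n+\frac h2\sum_jc_j^2r_{j,n}(2x_{j,n}+r_{j,n})\nonumber\\
&+hg_n+h^{3/2}g'_n+h^2g''_n-\Lambda_n.\label{diff}
\end{align}

Let $\Delta_n=Y_n-M_{nh}$, let $\tau$ be the first step with $\|\Delta_\tau\|>1$, and put $\nu=\min(n,\tau)$. For $i\le\nu$, $\|Y_{i-1}\|$ is at most $1+\sup_{t\le T}\|M_t\|$, which has all moments. For any centered $g$, Eq.~(\ref{poisson}) and summation by parts give
\begin{align*}
\sum_{i\le\nu}g_iY_{i-1}={}&\sum_{i\le\nu}\mu_iY_{i-1}+F_0-F_\nu Y_{\nu-1}\\
&+\sum_{i<\nu}F_i(S_i-1)Y_{i-1}.
\end{align*}
Each term on the right has $L^4$ norm at most $Ch^{-1/2}W_0^{1/6}$. For the martingale this is Burkholder's inequality, as there are at most $T/h$ steps. For the other terms it is H\"older's inequality, with $\|F_\nu\|_{12}^{12}\le\sum_{i\le n}\|F_i\|_{12}^{12}$.

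Now multiply Eq.~(\ref{diff}) at step $i$ by $Y_{i-1}$ and sum over $i\le\nu$. Apart from a factor $CW_0^{1/2}$, the $L^4$ norms are as follows. By the bound just proved, the first, third and fourth terms contribute $K^{-1}$, $\sqrt h$ (only if $m>1$) and $h$. By the triangle inequality, the second and fifth contribute $K^{-1}$ and $h$. The last is a martingale increment plus $O(h^2)$, and contributes $h$ if $m=1$ and $\sqrt h$ otherwise. The total is at most $C\eta W_0^{1/2}$. We also have
$$
\Delta_i-\Delta_{i-1}=(M^{(i)}-1)\Delta_{i-1}+(S_i-M^{(i)})Y_{i-1},
$$
where $M^{(i)}-1$ is independent of the past, with mean $O(h)$ and $L^4$ norm $O(\sqrt h)$. Burkholder's inequality therefore gives
$$
\|\Delta_{\min(n,\tau)}\|_4^2\le C\eta^2W_0+Ch\sum_{i<n}\|\Delta_{\min(i,\tau)}\|_4^2 .
$$
Gronwall's lemma and $\min(1,\|\Delta_n\|)\le\|\Delta_{\min(n,\tau)}\|$ prove Eq.~(\ref{window}).

%----------------------------------------------------------------%
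%   TRACKING FOR ALL TIMES
%----------------------------------------------------------------%

Next we show that errors do not accumulate. It is known that the mean fidelity of a wrongly initialized analog filter cannot decrease~\cite{Rouchon}, and that estimates converge exponentially under purification conditions~\cite{BFPP,Bompais}. We need a bound proportional to the initial error, so we derive one. Let $d$ be the trace distance between the pure states defined by two vectors, so that $d^2$ is their infidelity. For orthonormal $\phi,\chi$ in one sector, define
$$
\kappa_t(\phi,\chi)=\E_0\min_{z\in\mathbb C}\|M_t(\chi-z\phi)\|^2\le1 .
$$
This is continuous in $(\phi,\chi)$. It is nonincreasing in $t$, because an earlier minimizer $z$ can be retained and $\E_0M^\dagger M=1$. We claim that its maximum is below one for some $t$.

If not, compactness gives one pair with $\kappa_t=1$ for all $t$, that is, $\langle M_t\phi|M_t\chi\rangle=0$ almost surely. Restrict all operators to the sector. Let $\mathcal O$ be the linear space of $X$ such that $\langle M_t\phi|X|M_t\chi\rangle=0$ almost surely for each $t$. Since the record has independent increments, $\mathcal O$ contains almost every value of $M_s^\dagger M_s$, for every $s$. On the sector, Eq.~(\ref{pur}) still holds and $\E_0s_1^2\ge1$, so $s_2/s_1$ takes arbitrarily small values with positive probability. Being closed, $\mathcal O$ therefore contains a rank-one projector $|\zeta\rangle\langle\zeta|$.

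By It\^o's formula, $\mathcal O$ is invariant under the maps $X\mapsto c_j^\dagger X+Xc_j$ and $X\mapsto G^\dagger X+XG+\sum_jc_j^\dagger Xc_j$. Subtracting half the squares of the former from the latter gives $X\mapsto A^\dagger X+XA$, with $A=G-\frac12\sum_jc_j^2$. Hence $\mathcal O$ is invariant under $X\mapsto\Gamma^\dagger X\Gamma$, where $\Gamma=e^{t_1A_1}\cdots e^{t_\ell A_\ell}$, the $t_i$ are real, and the $A_i$ run cyclically through $A,c_1,\dots,c_m$. The condition defining $\mathcal O$, at $t=0$, now gives
$$
\langle\Gamma\phi|\zeta\rangle\langle\zeta|\Gamma\chi\rangle=0 .
$$
Both factors are analytic in the $t_i$, so one of them vanishes identically for arbitrarily large $\ell$. Differentiating at the origin shows that $\zeta$ is orthogonal to the invariant subspace generated by $\phi$, or to that generated by $\chi$. By minimality each is the whole sector, which is a contradiction.

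There are thus $T$ and $\kappa<1$ such that $\kappa_t\le\kappa^2$ for all $t\ge T$ in every sector. Let $N=\lceil T/h\rceil$ and $M=M_{Nh}$. Take any true initial state $\psi$ and a unit vector $\phi$ in sector $\alpha$. Then
$$
\E\,d^2(M\psi,M\phi)=\E_0\min_z\|M(\psi-z\phi)\|^2 .
$$
Split $\psi$ into its parts along $\phi$, orthogonal to $\phi$ within the sector, and outside the sector. The second part has norm at most $d(\psi,\phi)$, so the square root of this expression is at most $\kappa d(\psi,\phi)+\|(1-\Pi_\alpha)\psi\|$. Further, $d(M\phi,Y_N\phi)\le\min(1,\|M^{-1}\|\|\Delta_N\|)$, and the physical density is at most $\|M\|^2$. Equation~(\ref{window}) and H\"older's inequality give
\begin{align}
[\E\,d^2(M\psi,Y_N\phi)]^{1/2}\le{}&\kappa\,d(\psi,\phi)+\|(1-\Pi_\alpha)\psi\|\nonumber\\
&+C\eta W_0^{1/2}.\label{block}
\end{align}

To remove the second term, we check that the trajectory selects one sector (for the discrete-time theory of this selection, see Ref.~\cite{ABP}). Invariance gives $\E_0M_t^\dagger(1-\Pi_\alpha)M_t\le1-\Pi_\alpha$. Each weight $p_\alpha(t)=\|\Pi_\alpha\psi(t)\|^2$ is therefore a bounded submartingale and converges, and the limits sum to one. Different sectors have orthogonal images under $M_t$, so for $\alpha\ne\beta$
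\beq\label{cross}
\E_0\|M_t\Pi_\alpha\|\|M_t\Pi_\beta\|\le\E_0s_1s_2\le\sqrt{D\,\E_0s_2^2}\to0 .
\eeq
It follows that $\E\sqrt{p_\alpha(t)p_\beta(t)}\le\E_0s_1s_2+3\|\psi^\perp\|$, where $\psi^\perp$ is the part of the initial state outside all sectors. Restarting at a late time makes $\|\psi^\perp\|$ small in mean. So exactly one of the limits is nonzero, and we call its label $\alpha_*$.

Let $\phi_n$ be the filter's vector in sector $\alpha$. The unit vector $\hat\phi_n\propto B_n\phi_n$ stays in this sector and evolves by the matrices $S_n$. Let $z_n^2$ be the mean of $d^2(\psi_n,\hat\phi_n)$ times the indicator of $p_\alpha(nh)>1/2$. This indicator converges almost surely to that of $\alpha_*=\alpha$. Applying Eq.~(\ref{block}) conditionally on the record up to step $n$ gives
$$
z_{n+N}\le\kappa z_n+C\eta+o(1)\qquad(n\to\infty).
$$
Hence, for the vector in sector $\alpha_*$,
\beq\label{hat}
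\limsup_{n\to\infty}\E\,d^2(\psi_n,\hat\phi_n)\le C\eta^2 .
\eeq

The filter finds $\alpha_*$ as follows. It divides time into blocks of $N'=\lceil T'/h\rceil$ steps and forms the product $Z$ of the $L_n$ in each block. The block votes for a label that maximizes $\|Z\Pi_\alpha\|$, and the filter reports the vector in the sector with most votes so far.

Suppose a block starts with the true state in sector $\alpha$, and let $M$ be its exact propagator. The vote is correct if $\|M\Pi_\beta\|<\|M\Pi_\alpha\|/2$ for all $\beta\neq\alpha$, and $\|Z-M\|<1/(4\|M^{-1}\|)$. The physical density is at most $\|M\Pi_\alpha\|^2$, so by Eq.~(\ref{cross}) the first condition fails with probability at most $2D\,\E_0s_1s_2$. We fix $T'$ large enough to make this less than $1/16$. Since $Z=B_{N'}^{-1}Y_{N'}B_0$, Eqs.~(\ref{drift}) and (\ref{window}) show that the second also fails with probability less than $1/16$, provided the block starts with $W$ below a fixed $W_*$ and $h$ and $1/K$ are small enough. For a general starting state $\psi$, the probability of a wrong vote increases by at most its trace distance from the sector, $\|(1-\Pi_\alpha)\psi\|$. This tends to zero for $\alpha=\alpha_*$.

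By Eq.~(\ref{drift}), the values of $W^{1/2}$ at the starts of blocks have bounded second moments, and each has conditional mean at most $e^{-1/8}$ times the previous one plus a constant. The strong law for martingales bounds their long-run average by a constant depending only on $m$. We can therefore fix $W_*$ in advance so that it is exceeded in at most $1/8$ of the blocks. The strong law, applied now to the votes, shows that at most $1/4$ of them are wrong in the long run. Almost surely, the filter eventually reports sector $\alpha_*$.

Finally, $\E\,d^2(\phi_n,\hat\phi_n)\le\E\|B_n-1\|^2\le Ch$ by Eq.~(\ref{drift}). With Eq.~(\ref{hat}), this proves Eq.~(\ref{upper}) for all $K$ above a fixed value. The smaller $K$ are covered by enlarging $C$, since $I_n\le1$. This proves (A).

%----------------------------------------------------------------%
%   THE LEADING CONSTANT
%----------------------------------------------------------------%

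In the setting of (C) we have $\eta^2=o(h)$, so by Eq.~(\ref{hat}) the leading error is the distance from $\phi_n$ to $\hat\phi_n$. This equals $\sqrt{hV(\hat\phi_n)}\,|a_n|+O(ha_n^2)$. Put $\ell=\lceil h^{-1/2}\rceil$. The function $V$ is Lipschitz in $d$, the register has bounded moments, and $\E\,d^2(\psi_n,\psi_{n-\ell})\le C\ell h$. Up to errors that vanish in the limit of Eq.~(\ref{sharp}), $I_n/h$ therefore equals $\E[a_n^2V(\psi_{n-\ell})]$.

Over $\ell$ steps the physical density is $1+O(\sqrt{\ell h})$ in $L^2$. By Harris' theorem, the mean of $a_n^2$ given the record up to step $n-\ell$ is then within $C(\varrho^\ell+\sqrt{\ell h})W_{n-\ell}$ of its stationary reference value $q_K$. Moreover $q_K\to q:=q_\infty$ as $K\to\infty$. This is because convergence to stationarity is uniform in $K$, while $\E_0a_i^2$ converges for each fixed $i$ by dominated convergence. This gives Eq.~(\ref{sharp}).

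The constant $q$ is the classical error of delta modulation for a Gaussian random walk~\cite{Fine,Masry}. We include its evaluation for completeness. Let $x$ be standard normal, and let $\Xi\ge0$ be the maximum of an independent random walk with steps distributed as $x-1$. Then $\Xi$ has the law of the positive part of $\Xi+x-1$, whose negative part $\Xi'\ge0$ has mean one. Let $\varphi_1$ be the characteristic function of $\Xi$, and $\varphi_2$ that of the density ${\rm Prob}(\Xi'>t)$ on $t>0$. The equality in law gives
$$
\varphi_1(s)\big(1-e^{-is-s^2/2}\big)=is\,\varphi_2(-s).
$$
Take $u$ symmetric, with $|u|$ having characteristic function $\varphi_1\varphi_2$. By this identity, $a=u-\sgn\,u$ has characteristic function $|\varphi_1(s)|^2\sin s/s$, and that of $u$ is the same expression times $e^{-s^2/2}$. So $a+x$ has the law of $u$, and the law of $a$ is stationary. Spitzer's formula~\cite{Spitzer} gives ${\rm Var}\,\Xi$ as the sum over $n$ of $1/n$ times the mean squared positive part of the $n$-step walk. Hence
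$$
q=\frac13+2\,{\rm Var}\,\Xi=\frac13+2\sum_{n\ge1}\E_0(x-\sqrt n)_+^2 .
$$
The first four terms of the sum are below $0.07534$, $0.02840$, $0.01235$ and $0.00577$. The $n$th term is $(2\pi)^{-1/2}e^{-n/2}\int_0^\infty t^2e^{-t\sqrt n-t^2/2}dt$, so the ratio of successive terms is below $e^{-1/2}$. Thus $q<0.595$, which completes (C).

It remains to relate the bounds to $p$. The continuous function $v(\psi_0)=\int_0^1\E V(\psi(t))dt$ is positive on every sector of dimension at least two. Otherwise $\psi(t)$ would be a joint eigenvector of the $c_j$ throughout $[0,1]$, and by continuity it would stay in one joint eigenspace. So would $\E_0M_t\psi_0=e^{Gt}\psi_0$. The span of the vectors $G^i\psi_0$ would then contain a common eigenvector of $G$ and the $c_j$, contrary to minimality. Let $v_0$ be the minimum of $v$ on these sectors. By Fatou's lemma, $\liminf_t\E v(\psi(t))\ge v_0p$. Since $\E V(\psi(t))$ is Lipschitz in $t$ by It\^o's formula, Eq.~(\ref{Vp}) follows.

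If instead $p=0$, the state converges to a one-dimensional sector, in which the drifts $\langle c_j+c_j^\dagger\rangle$ are constant. No two such sectors have the same drifts, for then $\|M_t\Pi_\alpha\|=\|M_t\Pi_\beta\|$, contradicting Eq.~(\ref{cross}). The limiting frequencies of the sign bits determine the drifts, and so identify the limiting state. A filter based on these frequencies has $I_n\to0$.

%----------------------------------------------------------------%
%   ONE QUBIT
%----------------------------------------------------------------%

The single qubit of Ref.~\cite{RO} has $H=\omega_0\sigma_x/2$ and $c=\sqrt{2k}\,\sigma_z$, so $\gamma=2k$. It is purifying, since $s_2^2\le|\det M_t|=e^{-4kt}$. The whole space is one sector, so $p=1$ and Eq.~(\ref{main}) holds for every initial state. In terms of the Bloch components $\beta_i=\langle\sigma_i\rangle$, we have $V=2k(1-\beta_z^2)$. The bounded quantity $\beta_y\beta_z$ has It\^o drift
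$$
\omega_0(\beta_y^2-\beta_z^2)-4k\beta_y\beta_z(3-2\beta_z^2),
$$
whose mean must average to zero over time. The second term is at most $6k$ in modulus and $\beta_y^2+\beta_z^2\le1$, so $\bar V\ge k(1-6k/\omega_0)$. For the value $k=0.005\,\omega_0$ used in Ref.~\cite{RO}, Eq.~(\ref{low2}) gives
$$
\liminf_{h\to0}\bar I\ge0.097\,(1-2/\pi)>0.035\qquad(K=1).
$$
The saturation seen in those simulations therefore cannot be removed by faster sampling, a better filter, or thresholds adapted to earlier bits. Although the sign record and the analog record have the same variance to leading order, they do not become equivalent as $h\to0$.

With the digitizer (\ref{sd}) and a large register, the leading term of the infidelity is instead $q\bar Vh<1.2\,kh$. At the $10^4$ samples per cycle used in Ref.~\cite{RO}, this leading term is below $4\times10^{-6}$. Equation~(\ref{low2}) also restricts what feedback can do for a memoryless digitizer. The infidelity can vanish as $h\to0$ only if $\bar V$ does, that is, only if the controls hold the state on the measurement axis. This is the protocol that was found to work in Ref.~\cite{RO}.

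%----------------------------------------------------------------%
%   TWO QUBITS
%----------------------------------------------------------------%

The two-qubit example has $H=\omega_0(\sigma_x\otimes1+1\otimes\sigma_x)/2$ and $c=\sqrt{2k}\,\sigma_z\otimes\sigma_z$. There are three sectors. In the $\sigma_x$ eigenbasis, the span of $|{+}{+}\rangle$ and $|{-}{-}\rangle$ is a copy of the single qubit with frequency $2\omega_0$. The other two are the entangled states $(|{+}{-}\rangle\pm|{-}{+}\rangle)/\sqrt2$, in which $y(t)/t\to\pm\sqrt{8k}$. In the first sector $y(t)/t\to0$, because for the single qubit the bounded quantity $\beta_y+4k\beta_z/\omega_0$ has drift $-\omega_0\beta_z$. The record laws of different sectors thus separate, and their overlaps $\E_0\|M_t\phi\|\|M_t\chi\|$ tend to zero. With the decay of the determinant in the first sector, this gives $\E_0s_1s_2\to0$, so the system is purifying.

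Here $p=\langle\psi_0|(1+\sigma_x\otimes\sigma_x)|\psi_0\rangle/2$. For a fixed initial state and small $h$, the limiting fidelity of one reported in Ref.~\cite{RO} can therefore hold exactly only if $p=0$. For every other initial state the sign record has a nonzero error floor, and Eq.~(\ref{main}) gives the optimal rate at which memory removes it.

%----------------------------------------------------------------%
%   CONCLUSIONS
%----------------------------------------------------------------%

In conclusion, one bit per sample is enough to track any purifying finite-dimensional system indefinitely, with fidelity as close to one as desired. Unless the system is certain to collapse to a stationary pure state, an infidelity $\varepsilon$ requires a sampling rate of order $1/\varepsilon$ and $\frac12\log_2(1/\varepsilon)+O(1)$ bits of memory per channel in the fast-sampling regime, and these resources suffice. The digitizer needs no knowledge of the system. The proof of Eq.~(\ref{low2}) uses only the number of symbol values, so it also gives a floor of order at least $4^{-b}$ for memoryless $b$-bit converters. Our results assume efficient detection, and the upper bound does not cover closed feedback loops. For one channel and unrestricted memory, the optimal coefficient of $\bar V\Delta t$ lies between $0.363$ and $0.595$, and its exact value remains open.

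\end{document}
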